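\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\val}{val}
\newcommand{\vol}{\mathrm{vol}}
\usepackage{babel}

\begin{document}

\title{On the vertex-deleting differential of the odd graph complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Besides the splitting of vertices, Kontsevich's odd graph complex carries a second differential $D$, found by M.~\v Zivkovi\'c \cite{z1}: one deletes a vertex and reattaches its edges to the other vertices in all possible ways. He conjectured that the sum of the two differentials is acyclic. Later he constructed a spectral sequence from graph cohomology to zero by passing to a larger complex of hairy graphs \cite{z2} (a different one had been found in \cite{kwz}). As far as we know, the statement about $D$ itself has remained open. We prove it below. We also show that if bivalent vertices are forbidden, what survives is exactly the polywheels of Rozansky--Witten theory, and that on graph cohomology $D$ is a Batalin--Vilkovisky operator generating Kontsevich's Lie bracket.

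\subsection*{Two differentials on graphs}

Our graphs may be disconnected or empty, and may have multiple edges. Their vertices are numbered and their edges directed; transposing two vertices or reversing an edge changes the sign of the graph. For $\nu=2,3$ let $G_{\nu}$ be the complex vector space spanned by the graphs with all valences at least $\nu$. A graph with $v$ vertices and $e$ edges has \emph{degree} $2e-v$ and \emph{level} $e-v$. There are finitely many graphs in each degree. Disjoint union makes $G_{\nu}$ a graded commutative algebra.

The usual differential $\delta$ splits a vertex into two, joined by a new edge. The second one is
\[
D\Gamma=\sum_{i=1}^{v}(-1)^{i-1+\val(i)}D_{i}\Gamma,
\]
where $D_{i}\Gamma$ is the sum over all ways of removing the vertex $i$ and attaching the freed ends of edges to the remaining vertices. The two differentials anticommute \cite{z1}. Both have degree 1; $\delta$ preserves the level and $D$ raises it by 1. Since $D$ can disconnect a graph, we read the conjecture as a statement about graphs that are not necessarily connected. We write $\Gamma_{1}\circ\Gamma_{2}$ for the insertion of $\Gamma_{2}$ into the vertices of $\Gamma_{1}$. Kontsevich's bracket is $[\Gamma_{1},\Gamma_{2}]=\Gamma_{1}\circ\Gamma_{2}+\Gamma_{2}\circ\Gamma_{1}$ for even $\Gamma_{1},\Gamma_{2}$, with Koszul signs in general.

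Let $L_{m}$ be the cycle with $m$ vertices. For a partition $\lambda=(\lambda_{1},\dots,\lambda_{s})$ of $k\geq0$, draw disjoint cycles of lengths $2\lambda_{1},\dots,2\lambda_{s}$ on the vertices $1,\dots,2k$. Add $k$ edges forming a perfect matching, and sum over all matchings with the signs of the Pfaffian. The result is the \emph{polywheel} $P_{\lambda}$ \cite{sa}. It is trivalent, of degree $4k$ and level $k$.

\begin{thm*}
For the differentials $\delta$ and $D$ we have:
\begin{enumerate}
\item the nonempty graphs in $(G_{2},\delta+D)$ span an acyclic complex
\item the polywheels $P_{\lambda}$ form a basis of the cohomology of $(G_{3},\delta+D)$
\item $P_{(j)}=(\delta+D)(\kappa_{j}L_{4j-1}+\text{graphs of positive level})$ in $G_{2}$, with $\kappa_{j}\neq0$
\item on the algebra $H(G_{\nu},\delta)$ the operator $D$ is of second order, and for even classes
\[
D(\Gamma_{1}\Gamma_{2})=\Gamma_{2}\,D\Gamma_{1}+\Gamma_{1}\,D\Gamma_{2}-[\Gamma_{1},\Gamma_{2}]
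\]
(with Koszul signs in general).
\end{enumerate}
\end{thm*}

We shall see that the bicomplex $(G_{\nu},\delta,D)$ is a small model for one weight component of a Weil algebra. On the Weil algebra the second differential is a Koszul differential, so there the total cohomology is easy to find.

\subsection*{Graphs as differential polynomials}

We use Kontsevich's dictionary between graphs and symplectic invariants \cite{k1}. Let $\pi^{ab}$ be a constant nondegenerate Poisson tensor on $\mathbb{C}^{2n}$. Let $\mathcal{A}$ be the free graded commutative algebra on generators $c_{I}$ of degree 1 and $f_{I}$ of degree 2, where $I$ runs over multi-indices. We think of them as the derivatives of an odd function $c$ and an even function $f$, and give both the \emph{weight} $|I|-2$. On $\mathcal{A}$ we have the total derivatives $\partial_{a}$, the bracket $\{P,P'\}=\pi^{ab}\partial_{a}P\,\partial_{b}P'$, and an action of $Sp(2n)$; ``invariant'' will refer to this action. An element $\partial_{a}X^{a}$ is called a divergence. Every bracket is a divergence.

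Define two odd derivations, commuting with the $\partial_{a}$'s, by
\[
Qc=\tfrac{1}{2}\{c,c\},\quad Qf=\{c,f\},\qquad dc=f,\quad df=0.
\]
They have degree 1 and weight 0, and $Q^{2}=d^{2}=Qd+dQ=0$. Indeed, $(\mathcal{A},Q+d)$ is the Weil algebra of the Poisson algebra of formal power series. For $|I|=2$ the anticommutator of $\partial/\partial c_{I}$ and $Q$ is the action of a quadratic Hamiltonian, i.e.\ of an element of $\mathfrak{sp}(2n)$. Hence
\begin{equation}
\text{if an invariant \ensuremath{P} contains no second derivatives of \ensuremath{c}, neither does \ensuremath{QP}.}\label{eq:basic}
\end{equation}

Fix $\nu$. Let $\mathcal{B}\subset\mathcal{A}$ be generated by all the $f_{I}$ and by the $c_{I}$ with $|I|\geq\nu$. Let $\mathcal{B}^{p}$ be its part of polynomial degree $p$ in the $f_{I}$, and let $E^{p}\subset\mathcal{B}^{p}$ be the invariants. Consider graphs with $v$ ordinary vertices of valence at least $\nu$, and $p$ unnumbered external vertices of any valence. Such a graph gives an element of $E^{p}$ of weight $2(e-v-p)$: we put $c$ at the ordinary vertices, $f$ at the external ones, and apply $\pi^{ab}\partial_{a}\otimes\partial_{b}$ along each edge. By the fundamental theorems of invariant theory this identifies $E^{p}$ with the span of these graphs in the \emph{stable range} $v+p\leq2n$. In particular, there $E^{0}=G_{\nu}$.

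Our operations on graphs are then given by the following formulas, which also fix their signs:
\[
\delta=Q-\{c,\cdot\},\qquad D\Gamma=\sum_{I}(-\partial)_{I}\frac{\partial\Gamma}{\partial c_{I}},\qquad\Gamma\circ P=\sum_{I}\partial_{I}P\,\frac{\partial\Gamma}{\partial c_{I}}.
\]
Thus $D$ is the Euler--Lagrange operator. The derivation $\delta$ preserves each $E^{p}$: subtracting $\{c,\cdot\}$ removes the terms with first derivatives of $c$, and for $\nu=3$ we use (\ref{eq:basic}). Notice that $\delta f=0$ and that $\delta$ maps divergences to divergences.

We need one known result. Take the complex of graphs with $p$ \emph{numbered} external vertices, in which every component contains an external vertex. Its cohomology is the space of multilinear Poisson polynomials in the functions $f_{1},\dots,f_{p}$ placed at these vertices. This is due to Kontsevich \cite{k2} and Lambrechts--Voli\'c \cite{lv}; for the versions used here, $\nu=3$ and $\nu=2$, see \cite[\S3]{w} and \cite[\S7]{ftw}. When all $f_{i}$ are equal to $f$, the only such polynomial is $f^{p}$. The components without external vertices contribute a tensor factor $G_{\nu}$. So, in the stable range,
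\begin{equation}
(G_{\nu},\delta)\rightarrow(E^{p},\delta),\quad\Gamma\mapsto\Gamma f^{p},\quad\text{is a quasi-isomorphism.}\label{eq:K}
\end{equation}
Setting $f=1$ is a left inverse of this map. Hence a cocycle in $E^{p}$ which vanishes at $f=1$ is exact.

\subsection*{Cohomology of the Weil algebra}

Put $\xi^{b}=\pi^{ab}c_{a}$, so that $\{c,\cdot\}=\xi^{b}\partial_{b}$, and let
\[
W=\bigoplus_{p\geq0}W^{p},\qquad W^{p}=\left({\textstyle \bigwedge}[\xi^{1},\dots,\xi^{2n}]\otimes\mathcal{B}^{p}\right)^{Sp(2n)}.
\]
These are the invariants that contain no undifferentiated $c$ and, if $\nu=3$, no $c_{ab}$. By (\ref{eq:basic}), $W$ is preserved by $Q$, and it is clearly preserved by $d$. It is finite-dimensional in each degree and weight.

Let $\omega=Qc=\tfrac{1}{2}\pi^{ab}c_{a}c_{b}$. Then $\omega+f=(Q+d)c$ is a cocycle in $W$. Let $A$ be the matrix $A_{b}^{a}=\pi^{ar}c_{rb}$. Differentiating $(Q+d)c$ twice we get
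\[
(Q+d)A=R+A^{2},\qquad R=dA+\xi^{a}\partial_{a}A.
\]
It follows that $(Q+d)R=AR-RA$, so the traces $\tr R^{2j}$ are cocycles in $W$, of weight 0. Write $\phi_{\lambda}(R)=\prod_{i}\tr R^{2\lambda_{i}}$.

To compute $H(W,Q+d)$ we filter by the number of generators in a monomial; $d$ preserves it and $Q$ raises it. The differential $d$ cancels each $c_{I}$ against $f_{I}$, leaving only those $f_{I}$ whose partner is absent. Thus $H(W,d)$ is $\mathbb{C}[f]$ for $\nu=2$. For $\nu=3$ it consists of the invariant polynomials in $f$ and $f_{ab}$, and these are freely generated by $f$ and $\tr(dA)^{2j}$, $1\leq j\leq n$. The generators are the leading terms of the cocycles just found. Therefore the cohomology of $(W,Q+d)$ in weight $-2n-2$ has the basis
\begin{equation}
\frac{(\omega+f)^{n+1}}{(n+1)!}\quad(\nu=2),\qquad\qquad\frac{(\omega+f)^{n+1}}{(n+1)!}\,\phi_{\lambda}(R),\ \text{ all }\lambda_{i}\leq n\quad(\nu=3).\label{eq:basis}
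\end{equation}

We chose this weight because $W^{0}$ has no elements in it. Indeed, the only generators of negative weight occurring in $W^{0}$ are the $2n$ odd variables $\xi^{a}$, of weight $-1$.

\subsection*{From the Weil algebra to graphs}

Let $\mathcal{L}^{p}$ be the invariant part of $\mathcal{B}^{p}/\sum_{a}\partial_{a}\mathcal{B}^{p}$, and write $\int P$ for the class of $P\in E^{p}$. For $p\geq1$ we shall construct quasi-isomorphisms
\[
(W^{p},Q)\stackrel{\tau}{\longrightarrow}(\mathcal{L}^{p},\delta)\stackrel{\psi}{\longrightarrow}(G_{\nu},\delta),
\]
the second one in the stable range.

Consider the variational derivative
\[
\var:E^{p}\rightarrow E^{p-1},\qquad\var P=\sum_{I}(-\partial)_{I}\frac{\partial P}{\partial f_{I}}.
\]
It kills divergences. It also commutes with $\delta$. To see this, adjoin another even function $g$ with $Qg=\{c,g\}$. The operator $P\mapsto\sum g_{I}\,\partial P/\partial f_{I}$ commutes with $\delta$, and $\var P$ is characterized by the fact that this sum is $g\var P$ plus a divergence; now use $\delta g=0$. Putting $g=f$ we get $p\int P=\int f\var P$. So $\delta$ descends to $\mathcal{L}^{p}$, and $\var:\mathcal{L}^{p}\rightarrow E^{p-1}$ is a split injection of complexes.

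The composition
\[
G_{\nu}\rightarrow\mathcal{L}^{p}\rightarrow E^{p-1},\qquad\Gamma\mapsto{\textstyle \int}\Gamma f^{p}\mapsto p\,\Gamma f^{p-1}
\]
is a quasi-isomorphism by (\ref{eq:K}). The second arrow is injective on cohomology, so the first arrow is a quasi-isomorphism too. Let $\iota=\partial/\partial f$ be the derivative with respect to the undifferentiated $f$. On $\mathcal{B}$ it commutes with $\partial_{a}$, $\delta$ and $d$ (with $d$ because $c$ itself is not in $\mathcal{B}$). We set
\[
\psi=\var\circ\,\iota^{p-1}:\mathcal{L}^{p}\rightarrow E^{0}.
\]
This is a chain map, and $\psi\left(\int\Gamma f^{p}\right)=p!\,\Gamma$, so it is a quasi-isomorphism. Moreover, for $\Phi\in\mathcal{L}^{p}$ we have $\iota^{p-1}\Phi=\int f\,\psi\Phi$, hence $\iota^{p}\Phi=\int\psi\Phi$, and so
\begin{equation}
\psi(d\Phi)=\var d(\iota^{p}\Phi)=\var d(\psi\Phi)=D(\psi\Phi).\label{eq:dD}
\end{equation}
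In other words, $\psi$ turns the Koszul differential into the deletion of a vertex.

Now let $\vol=\omega^{n}/n!$, a nonzero multiple of $\xi^{1}\cdots\xi^{2n}$. For $P\in W^{p}$ write $P=\vol\cdot P_{0}+(\text{terms of lower degree in }\xi)$, with $P_{0}\in E^{p}$, and put $\tau P=\int P_{0}$. As $d$ does not raise the degree in $\xi$, we have $\tau d=d\tau$. Next, $Q=Q'+Q''$, where $Q'=\xi^{a}\partial_{a}$ with $\partial_{a}$ acting only on $\mathcal{B}$, and $Q''$ preserves the degree in $\xi$. Since $Q\vol=0$ and $\xi^{a}\vol=0$, the coefficient of $\vol$ in $QP$ is $\delta P_{0}$ plus a divergence. Thus $\tau Q=\delta\tau$.

To see that $\tau$ is a quasi-isomorphism, filter by the number of factors $c_{I}$ with $|I|\geq2$. It is preserved by $Q'$ and raised by $Q''$ and $\delta$. The differential $Q'$ gives the Koszul complex of $\mathcal{B}^{p}$ over $\mathbb{C}[\partial_{1},\dots,\partial_{2n}]$. The span of the $f_{I}$ is a free module over this ring, and hence so is its tensor product with any module (the $\partial_{a}$ acting by the Leibniz rule). For $p\geq1$ the module $\mathcal{B}^{p}$ is a direct summand of such a product. Its Koszul complex therefore has cohomology only in the top degree, where it is $\mathcal{B}^{p}/\sum_{a}\partial_{a}\mathcal{B}^{p}$. Taking invariants proves the claim.

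Finally we restrict to weight $-2n-2$. Since $\vol$ has weight $-2n$, the graphs occurring in $\tau P$ satisfy $e-v=p-1$, and the degree of $P$ is
\[
2n+v+2p=(2n+2)+(2e-v).
\]
So $\Psi=\psi\tau$ maps $W^{p}$ to graphs of level $p-1$, and lowers the degree by $2n+2$. There is no term with $p=0$, and $p=1,2,\dots$ accounts for all the levels in $G_{\nu}$. By (\ref{eq:dD}), $\Psi$ is a map of bicomplexes, taking $Q$ to $\delta$ and $d$ to $D$.

In degree $2e-v=m$, the graphs in $E^{p-1}$ and $E^{0}$ that we used have at most $v+p-1\leq m$ vertices. Hence $\Psi$ identifies $Q$-cohomology with $\delta$-cohomology for $m<2n$. Both bicomplexes are finite-dimensional in each degree, so we obtain
\begin{equation}
\Psi:H^{m+2n+2}(W,Q+d)_{\text{weight }-2n-2}\;\cong\;H^{m}(G_{\nu},\delta+D)\qquad(m\leq2n-2).\label{eq:iso}
\end{equation}
For $\nu=2$ the left-hand side is nonzero only for $m=0$, by (\ref{eq:basis}), and the only graph of degree 0 is the empty one. As $n$ is arbitrary, part (1) follows.

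\subsection*{Polywheels and loops}

Let us apply $\Psi$ to the cocycle (\ref{eq:basis}) given by a partition $\lambda$ of $k\leq n$. A term of top degree in $\xi$ contains, for some $i$, the factor $\omega^{n-i}f^{i+1}$, then $2i$ factors $\xi^{a}\partial_{a}A$, and $2k-2i$ factors $dA$. The map $\psi$ kills the terms with two or more differentiated $f$'s, so only $i=k$ contributes. We are left with the coefficient of $\vol$ in
\[
\frac{\omega^{n-k}}{(n-k)!}\;\phi_{\lambda}(\xi^{a}\partial_{a}A).
\]
The traces draw cycles of lengths $2\lambda_{i}$, with one more index at each vertex. By Wick's formula, the coefficient of $\vol$ in $\xi^{a_{1}}\cdots\xi^{a_{2k}}\,\omega^{n-k}/(n-k)!$ is the Pfaffian of the matrix $(\pi^{a_{i}a_{j}})$. It pairs these indices in all possible ways, and the result is $\pm P_{\lambda}$. Together with (\ref{eq:basis}) and (\ref{eq:iso}) this gives part (2).

For part (3) take $\nu=2$ and use the Chern--Simons formula
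\[
\tr R^{2j}=(Q+d)T,\qquad T=2j\int_{0}^{1}\tr\Bigl(A\bigl(tR+(t-t^{2})A^{2}\bigr)^{2j-1}\Bigr)\,dt.
\]
It shows that $\pm P_{(j)}$ is the coboundary of $\Psi\bigl(T(\omega+f)^{n+1}/(n+1)!\bigr)$. The level 0 part of this element comes from $p=1$. Since $\omega^{n+1}=0$ and $\xi^{a}\vol=0$, the component with $p=1$ is
\[
f\,\vol\cdot2j\int_{0}^{1}(t-t^{2})^{2j-1}dt\cdot\tr A^{4j-1}.
\]
The integral is positive and $\tr A^{4j-1}=\pm L_{4j-1}$, as required.

\subsection*{The bracket}

It remains to prove part (4). We take $n$ large. Multiplying odd classes by auxiliary odd constants, we may assume that all classes are even. Let $\Gamma$ be an even $\delta$-cocycle, so that $Q\Gamma=\{c,\Gamma\}$. Then the substitution of $\Gamma$ for $f$ commutes with $\delta$, and the same is true for the substitution of $f^{2}$. Also, $\Gamma\circ f=d\Gamma$, and $Qd\Gamma=-d\{c,\Gamma\}$ gives
\begin{equation}
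\delta(\Gamma\circ f)=-\{f,\Gamma\}.\label{eq:lin}
\end{equation}

Let $\Gamma^{\dagger}(f)=\sum_{I}(-\partial)_{I}\left(f\,\partial\Gamma/\partial c_{I}\right)$ be the adjoint of $f\mapsto\Gamma\circ f$. By (\ref{eq:lin}), $\delta(f\cdot(\Gamma\circ f))=-\tfrac{1}{2}\{f^{2},\Gamma\}$ is a divergence. Hence
\[
\var\bigl(f\cdot(\Gamma\circ f)\bigr)=\Gamma\circ f+\Gamma^{\dagger}(f)
\]
is a cocycle in $E^{1}$. Its value at $f=1$ is $D\Gamma$, so by (\ref{eq:K}) it is cohomologous to $f\,D\Gamma$. For two even cocycles we thus have, in cohomology,
\[
\Gamma_{1}\circ\Gamma_{2}+\Gamma_{1}^{\dagger}(\Gamma_{2})=\Gamma_{2}\,D\Gamma_{1},\qquad\Gamma_{2}\circ\Gamma_{1}+\Gamma_{2}^{\dagger}(\Gamma_{1})=\Gamma_{1}\,D\Gamma_{2}.
\]
The Leibniz rule gives $D(\Gamma_{1}\Gamma_{2})=\Gamma_{1}^{\dagger}(\Gamma_{2})+\Gamma_{2}^{\dagger}(\Gamma_{1})$. Adding the two equations, we get the formula in (4).

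To say that $D$ is of second order now means that $[\Gamma,\cdot]$ is a derivation of the cohomology algebra. The map $P\mapsto P\circ\Gamma$ is a derivation already on cochains. As for the other half of the bracket, $\Gamma\circ f^{2}-2f\cdot(\Gamma\circ f)$ is a cocycle by (\ref{eq:lin}) and vanishes at $f=1$, so it is exact. Substituting $\Gamma_{1}+\Gamma_{2}$ for $f$ and taking the bilinear part, we find that
\[
\Gamma\circ(\Gamma_{1}\Gamma_{2})-\Gamma_{1}(\Gamma\circ\Gamma_{2})-\Gamma_{2}(\Gamma\circ\Gamma_{1})
\]
is exact. The theorem is proved.

\subsection*{Final remarks}

1. The filtration of $G_{3}$ by level gives a spectral sequence with $E_{1}=H(G_{3},\delta)$ and $d_{1}=D$. A graph in $G_{3}$ of degree $4k$ or $4k-1$ has level at least $k$, and those of degree $4k$ and level $k$ are the trivalent ones. So by part (2), a trivalent class survives all the differentials if and only if it is a combination of polywheels. This characterizes, within graph cohomology, the subspace that gives Chern numbers in Rozansky--Witten theory \cite{sa}.

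The polywheels are independent already in $E_{1}$, so they span $E_{\infty}$. Indeed, $P_{\lambda}$ is $\prod_{i}P_{(\lambda_{i})}$ plus graphs with fewer components, and the $\mathfrak{so}_{3}$ weight of $P_{(j)}$ is $\pm2(2j+1)!!$. We do not know whether $E_{2}=E_{\infty}$.

2. If $\Gamma$ consists of two triangles with a common vertex, $D\Gamma$ contains the disjoint union of two theta graphs. So $D$ does not act on the complex of connected graphs. It does act on the connected part $\mathfrak{g}$ of $H(G_{3},\delta)$, because every class in $\mathfrak{g}$ is represented by graphs without cut vertices \cite{cgv}. Part (4) then says that $(\mathfrak{g},D)$ is a differential graded Lie algebra and that $(E_{1},d_{1})$ is its Chevalley--Eilenberg complex. This is parallel to the BV structure on the Hochschild cohomology of an algebra with an invariant inner product \cite{tr}; here the inner product is $\int fg$.

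3. If univalent vertices are allowed, the cohomology of $\delta+D$ has as a basis the disjoint unions of isolated edges. Neither differential creates an isolated edge, so we can filter by their number. Each quotient is the complex of graphs without isolated vertices and isolated edges. It is finite-dimensional in each degree and $\delta$-quasi-isomorphic to its subcomplex $G_{2}$ \cite[\S3]{w}, so part (1) applies to it.

\end{document}
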